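# Sharp sample complexity bounds for adaptive data analysis with bounded memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many statistical procedures consult the same data repeatedly and choose each question in the light of earlier answers. Most of them retain only a small summary of the past. For an analyst who keeps $s$ bits between rounds, a union bound guarantees an error of order $\sqrt{s/n}$ from $n$ observations. We show that in long interactions the optimal error is $n^{-1/2}+s/n$, up to factors polylogarithmic in $n$ and in the number of queries. The upper bound is attained by a deterministic polynomial-time mechanism and requires no assumption on the distribution or its domain. As an application we determine the optimal error for the progressive analysts of Zrnic and Hardt. This decides for which parameters the rate of differential privacy can be reached in their model.

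**Keywords:** adaptive data analysis, bounded memory, holdout reuse, progressive analysts, statistical queries.

## 1 Introduction

### 1.1 Background and Motivation

A sample mean is a reliable estimate when the function being averaged is fixed before the data are seen. Iterative fitting, model search and repeated validation violate this requirement. Adaptive data analysis studies how well such procedures can be protected against overfitting. Against an unrestricted analyst, the sample size has to grow polynomially with the number of questions. Yet a typical procedure runs for many steps while storing little more than its current parameter. We ask how the required sample size depends on this storage.

Let $P$ be an unknown distribution on a space $\mathcal Z$, and write $Pf=\int f\,dP$. A *query* is a measurable function $q:\mathcal Z\to[-1,1]$. A *mechanism* holds $n$ independent observations from $P$. In round $t=1,\dots,k$ it receives a query $q_t$ and returns an answer $a_t$.

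An *$s$-bit analyst* has a state $\sigma_t\in\{0,1\}^s$, with $\sigma_1$ fixed, and acts according to
$$
q_t=q_{t,\sigma_t},\qquad \sigma_{t+1}=U_t(\sigma_t,a_t).
$$
The queries $q_{t,\sigma}$ and the measurable maps $U_t$ are arbitrary. They may depend on $P$, and the mechanism does not know them. The mechanism is *$(\alpha,\beta)$-accurate* for a class of analysts if
$$
\mathbb P\Big(\max_{t\le k}|a_t-Pq_t|>\alpha\Big)\le\beta
$$
for every $P$ and every analyst in the class. Randomized analysts are covered by conditioning on their coins, which do not count as memory.

An $s$-bit analyst has at most $k2^s$ possible queries. Sample means are therefore accurate, with constant probability, once
$$
n\gtrsim\frac{s+\log k}{\alpha^2}. \tag{1.1}
$$
For sample means the dependence on $s$ cannot be improved, because of the majority-vote attacks in [2, 9]. We construct a mechanism for which, up to powers of $\log(k/\alpha)$, it is enough that
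$$
n\gtrsim\frac1{\alpha^2}+\frac s\alpha. \tag{1.2}
$$
We also show that (1.2) is necessary, up to a logarithm, for every mechanism when $k\ge s^2$. In particular, an analyst with $\sqrt n$ bits of memory can be served for polynomially many rounds at nearly the nonadaptive rate $n^{-1/2}$. For the same analyst, (1.1) gives $n^{-1/4}$.

### 1.2 Related literature

The model originates in [8] and [13]. For unrestricted analysts, differential privacy gives the sample size $\tilde O(\sqrt k/\alpha^2)$ [1], while fingerprinting arguments give the lower bound $\Omega(\sqrt k/\alpha)$ [13, 18]. A recent mechanism of Lyu needs $\tilde O(\sqrt k/\alpha+\alpha^{-4})$ observations; we quote this bound from [6]. Both upper bounds grow polynomially in $k$.

Other guarantees exploit a small domain [1, 10] or a small factorization norm of the queries [15]. We assume neither. The role of randomization is studied in [5]. The space restriction in [7] concerns the mechanism, whereas ours concerns the analyst.

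The work closest to ours is that of Zrnic and Hardt [19], who model the analyst as a dynamical system. They call the analyst *progressive* if the dynamics are contractive. Such an analyst effectively remembers a window of $W$ rounds. With $r$ queries per round, they obtain the error $\tilde O(\sqrt{Wr/n})$. They raise the question whether the quadratic improvement offered by differential privacy, which would give $(Wr)^{1/4}/\sqrt n$, extends to this class. They also explain why privacy composition does not deliver it. We show that the optimal error is $n^{-1/2}+Wr/n$ up to logarithms. This is better than the privacy rate when $Wr\ll n^{2/3}$, and it rules that rate out when $n^{2/3}\ll Wr\ll n^2$.

Several ingredients of our proof are known. A holdout that only checks guesses reveals little information [2, 9, 17]. Updating a hypothesis only when it is wrong is the basis of private multiplicative weights and related constructions [11, 12]. Our count of the updates is a perceptron argument [16]. Restarts on geometric time scales are used in online learning [14]. The new element is a hierarchy of samples whose corrections are erased on nested time scales, with a shrinkage step that keeps the hierarchy stable. The lower bound adapts the attack of [13, 18] and accounts for its memory.

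### 1.3 Organization of the paper

Section 2 describes the mechanism. Theorem 2.1 is a deterministic accuracy guarantee under a condition on the samples. Theorem 2.2 gives the resulting sample size, and Theorem 2.3 gives the matching lower bound. Section 3 treats iterative procedures, sliding windows and progressive analysts. Section 4 is a short discussion. All proofs are in the appendices.

## 2 Sharp sample complexity bounds

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(P)$, and $\|\cdot\|_\infty$ for the supremum norm. The letters $c$ and $C$ denote positive universal constants. Throughout, $k\ge2$ and $0<\alpha,\beta\le1/2$.

### 2.1 The mechanism

Set
$$
J=\lceil\log_2(1/\alpha)\rceil,\qquad \lambda=\lceil\log_2k\rceil+J+1,\qquad \theta=\frac1{8\lambda},\qquad \rho=\frac4{\theta^2},
$$
$$
K=\lceil\log_\rho k\rceil,\qquad L=K+J,\qquad \tau=\frac\alpha\lambda,\qquad M=2^J,\qquad R=\frac{\tau\sqrt M}4 .
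$$
The mechanism has levels $0,\dots,L$. Their budgets and radii are
$$
M_\ell=\min\{M,2^{L-\ell}\}\quad(\ell\le L),\qquad R_\ell=R\big(1+4\theta(K-\ell)\big)\quad(\ell\le K).
$$
These choices imply
$$
L+1\le\lambda,\qquad M\tau\le2/\lambda,\qquad R^2\le\tau/16,\qquad R\le R_\ell\le3R/2. \tag{2.1}
$$

Split the data into samples $S_0,\dots,S_L$ of size $m=\lfloor n/(L+1)\rfloor$, with empirical measures $P_0,\dots,P_L$. Level $\ell$ keeps a weight function $w_\ell$, initially zero, and estimates $Pq$ by
$$
\psi_\ell(q)=P_\ell\big[(1+w_\ell)q\big].
$$
To *reset* a level is to set its weight function to zero. In round $t$, with $q=q_t$, the mechanism repeatedly carries out the first of the following steps that applies.

* **Shrinkage.** If $P_\ell w_\ell^2>R_\ell^2$ for some $\ell<K$, take the largest such $\ell$. Replace $w_\ell$ by $(1-\theta)w_\ell$ and reset the levels $0,\dots,\ell-1$.
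* **Correction.** If $|\psi_{\ell+1}(q)-\psi_\ell(q)|>\tau$ for some $\ell<L$, take the largest such $\ell$. Let $\xi$ be the sign of $\psi_{\ell+1}(q)-\psi_\ell(q)$, and add $\xi\tau q/2$ to each of $w_0,\dots,w_\ell$.
* **Answer.** Return $a_t=\psi_0(q)$. Reset every level $\ell<K$ for which $\rho^\ell$ divides $t$, and pass to the next round.

In the first two cases we speak of a step *of level $\ell$*. Note that $w_L$ is always zero.

The resets of level $\ell$ divide the run into *epochs of level $\ell$*. Whenever a level is reset, so are all lower levels, and hence the epochs are nested. Each level $\ell\ge K$ has a single epoch.

The mechanism *aborts* immediately after a step that brings the number of level-$\ell$ corrections in the current level-$\ell$ epoch to $M_\ell$, or the number of level-$\ell$ shrinkages in that epoch to $\rho$. It then answers the remaining queries by zero.

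A *configuration* is the state of the interaction before a step, or just after an aborting step. For the analysis, let $x_\ell$ be the sum of the changes made to $w_\ell$ by steps of level $\ell$ in its current epoch.

**Lemma 2.1.** *The following hold for every data set and every analyst.*

*(i) In every configuration, $\|w_\ell\|_\infty\le1$ and $\|x_\ell\|_\infty\le2$.*

*(ii) Let $\ell<L$, and let $w^\circ$ be the value of $w_{\ell+1}$ at the beginning of an epoch of level $\ell$. Throughout this epoch, $w_{\ell+1}-w_\ell=w^\circ-x_\ell$.*

*(iii) An epoch of level $\ell+1$ contains at most $2\rho$ epochs of level $\ell$. The whole run has at most $N=k+2L\rho k^2(M+\rho)$ steps, and $\log N\le C\lambda$.*

**Remark 1.** The function $w_\ell$ is needed only at the points of $S_\ell$. The mechanism therefore evaluates each query on the $n$ observations, stores $O(n)$ numbers, and performs $O(nN)$ arithmetic operations. It uses no randomness and need not know $s$ or $\beta$.

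**Remark 2.** The difference $\psi_\ell(q)-\psi_{\ell+1}(q)$ is the derivative at $w_\ell$, in direction $q$, of the empirical criterion
$$
w\mapsto P_\ell(w+w^2/2)-\psi_{\ell+1}(w).
$$
Each level thus seeks only approximate stationarity along the current query. The proof shows that every violation of stationarity decreases a version of this criterion whose quadratic part is taken under $P$.

### 2.2 Condition on the samples

Define
$$
\delta_\ell=\frac{\theta\tau\sqrt{M_\ell}}{16},\qquad \delta=\delta_0=\frac{\theta R}4 .
$$

**Condition 1 (Deviation condition).** *For every level $\ell$ and every configuration that is reached,*
$$
|(P_\ell-P)f|\le\delta_\ell\|f\|+\delta_\ell^2\|f\|_\infty \tag{2.2}
$$
*holds for all*
$$
f\in\{q,\ qw_\ell,\ w_\ell^2,\ w_\ell,\ x_\ell,\ w_{\ell-1},\ x_{\ell-1}\}. \tag{2.3}
$$
*Here $q$ is the current query. The last two functions are omitted when $\ell=0$.*

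The functions in (2.3) depend on $S_\ell$. The next lemma shows that they lie in a small family that does not depend on $S_\ell$. It is the only place in the upper bound where the memory restriction is used.

**Lemma 2.2.** *Fix an $s$-bit analyst. For each $\ell$ there is a finite family $\mathcal F_\ell$ of bounded functions, determined by $S_0,\dots,S_{\ell-1}$, that contains the functions (2.3) of every configuration reached. Its size satisfies*
$$
\log|\mathcal F_\ell|\le
\begin{cases}
s+C\lambda^3M, & \ell\le K,\\
C\lambda M_\ell, & \ell>K.
\end{cases}
$$

**Remark 3.** A weight function may combine about $M$ queries, and each query takes $s$ bits to specify. Direct counting would thus cost about $sM$ bits and lead back to (1.1). Because of the resets, an entire epoch can be reconstructed from a single state of the analyst, so $s$ is paid only once.

### 2.3 Main result

**Theorem 2.1.** *Suppose that Condition 1 holds. Then the mechanism does not abort, and $|a_t-Pq_t|\le\alpha$ for all $t\le k$.*

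Lemma 2.2 and Bernstein's inequality turn this deterministic statement into a bound on the sample size.

**Theorem 2.2.** *The mechanism of Subsection 2.1 is $(\alpha,\beta)$-accurate for all $s$-bit analysts asking $k$ queries, provided that*
$$
n\ \ge\ C\lambda^5\left(\frac s\alpha+\frac{\lambda^3+\log(1/\beta)}{\alpha^2}\right). \tag{2.4}
$$
*Here $\lambda\asymp\log(k/\alpha)$.*

**Remark 4.** After a reset, level $\ell$ has to relearn the weight function of level $\ell+1$. The usual perceptron estimate allows the learned function to have twice the norm of its target. Repeated over $K$ levels, this would cost a factor $2^K$. Shrinkage replaces the doubling by the additive increase $R_\ell-R_{\ell+1}=4\theta R$.

### 2.4 Lower bound

We say that an analyst *reads only signs* if it uses each answer $a$ only through $\mathbb 1\{a\ge0\}$.

**Theorem 2.3.** *Let $\alpha\le1/8$. On a suitable finite domain, every mechanism that is $(\alpha,1/10)$-accurate for $s$-bit analysts asking $k$ queries satisfies*
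$$
n\ \ge\ c\left(\frac1{\alpha^2}+\frac1\alpha\min\left\{\frac s{\log k},\ \sqrt{\frac k{\log k}}\right\}\right).
$$
*The mechanism may be randomized and computationally unbounded. The bound remains true if the analysts read only signs and the mechanism is shown $\sigma_t$ in every round.*

**Corollary 2.1.** *Let $k\ge\max\{2,s^2\}$, $\alpha\le1/8$ and $\beta=1/10$. The smallest sample size that allows accuracy for $s$-bit analysts on every domain lies between*
$$
\frac c{\log k}\left(\frac1{\alpha^2}+\frac s\alpha\right)
\qquad\text{and}\qquad
C\log^8(k/\alpha)\left(\frac1{\alpha^2}+\frac s\alpha\right).
$$

Equivalently, the minimax error is $\min\{1,\ n^{-1/2}+s/n\}$ up to powers of $\log(nk)$.

## 3 Applications to specific classes of analysts

In this section the analyst submits $r$ queries in each of $T\ge2$ rounds, and accuracy refers to all $rT$ answers. The analyst reads answers at *precision* $g\in\mathbb N$. This means that each answer is clipped to $[-1,1]$ and rounded down to a multiple of $1/g$.

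For upper bounds the finite precision is no restriction. The mechanism can do the rounding itself with $g=\lceil1/\alpha\rceil$, which at most doubles the error.

### 3.1 Iterative procedures

Consider a procedure whose state between rounds consists of $d$ numbers with $b$ bits each. Its update may be any function of the round, the state and the rounded answers. Examples are EM iterations with bounded sufficient statistics and local search on a validation set. No convexity, continuity or contraction is assumed.

**Lemma 3.1.** *An analyst that keeps $s_0$ bits between rounds can be written as a scalar analyst with $k=rT$ queries and $s=s_0+r\lceil\log_2(2g+1)\rceil$ bits.*

**Corollary 3.1.** *With probability at least $1-\beta$, all queries of such a procedure can be answered with error*
$$
\left(\frac1{\sqrt n}+\frac{db+r}n\right)\operatorname{polylog}(ngrT/\beta).
$$

If $r\lesssim d$ and $b$ is logarithmic, the dimension affects this rate only once $d$ exceeds $\sqrt n$.

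### 3.2 Sliding windows

An analyst *has window $W$* if its queries in round $t$ are determined by $t$ and the rounded answers of the preceding $W$ rounds. Lemma 3.1 applies to it with $s_0=Wr\lceil\log_2(2g+1)\rceil$.

Conversely, such an analyst can carry information forward indefinitely by writing it into its queries. A related observation is made in [19].

**Lemma 3.2.** *Let $W'=\lceil W/2\rceil$ and $T\ge2W'$. The bound of Theorem 2.3, with $s=W'r-1$ and $k=\lfloor T/W'\rfloor$, holds for every mechanism that is $(\alpha,1/10)$-accurate for analysts that have window $W$ and read only signs.*

**Corollary 3.2.** *Let $T\ge2W^3r^2$, $\alpha\le1/8$ and $\beta=1/10$. Up to powers of $\log(gT/\alpha)$, the optimal sample size for analysts with window $W$ is*
$$
\frac1{\alpha^2}+\frac{Wr}\alpha .
$$

### 3.3 Progressive analysts

We recall the model of [19], with queries rescaled to $[-1,1]$ and answers measured in the supremum norm.

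**Definition 3.1 (Progressive analyst [19]).** Let $\mathcal H$ be a subset of a normed space that contains $0$ and whose distinct points are at distance at least $\Delta$. Denote the norm by $|\cdot|$. The analyst starts at $h_1=0$, chooses its queries as a function of $t$ and $h_t$, and moves to
$$
h_{t+1}=\Psi_t(h_t,a_t)\in\mathcal H,
$$
where $a_t$ is the vector of rounded answers. It is *progressive*, with parameters $\kappa\in(0,1)$ and $\Lambda>0$, if $\Psi_t(0,0)=0$ and
$$
|\Psi_t(h,a)-\Psi_t(h',a)|\le\kappa|h-h'|,\qquad
|\Psi_t(h,a)-\Psi_t(h,a')|\le\Lambda\|a-a'\|_\infty .
$$

If $\Lambda<g\Delta$, neighbouring answers lead to the same state, so the analyst is not adaptive. We assume $\Lambda\ge eg\Delta$ and put
$$
W_+=1+\left\lfloor\frac{\log\big(\Lambda/((1-\kappa)\Delta)\big)}{\log(1/\kappa)}\right\rfloor,\qquad
W_-=1+\left\lfloor\frac{\log\big(\Lambda/(g\Delta)\big)}{\log(1/\kappa)}\right\rfloor .
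$$
The first assertion of the next lemma is the truncation argument of [19].

**Lemma 3.3.** *Every progressive analyst has window $W_+$. Every analyst that has window $W_-$ and reads only signs can be realized as a progressive analyst with parameters $\kappa,\Lambda,\Delta$. Moreover,*
$$
W_+\le2\Big(1+\log\frac g{1-\kappa}\Big)W_- .
$$

**Corollary 3.3.** *Let $T\ge2W_+^3r^2$ and $\beta=1/10$. Up to powers of $\log\big(ngT/(1-\kappa)\big)$, the minimax error for progressive analysts is*
$$
\min\left\{1,\ \frac1{\sqrt n}+\frac{W_+r}n\right\}.
$$

The upper bound does not need the condition on $T$, provided $r$ is included in the logarithm. It improves on the rate $\sqrt{W_+r/n}$ of [19].

The corollary also answers the question recalled in Subsection 1.2. Ignoring logarithms, the rate $(W_+r)^{1/4}/\sqrt n$ is attainable in long interactions when $W_+r\lesssim n^{2/3}$. No mechanism attains it when $n^{2/3}\ll W_+r\ll n^2$.

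## 4 Discussion

Up to logarithmic factors, each bit retained by the analyst costs $1/\alpha$ observations, and this cost is added to the nonadaptive sample size $1/\alpha^2$. The union bound charges $1/\alpha^2$ per bit. The optimal rate is achieved by a deterministic reweighting of the data that makes no use of differential privacy.

Our bounds match for $k\ge s^2$, and we make no claim of optimality for shorter interactions. The powers of the logarithm have not been optimized. The improvement over (1.1) is therefore asymptotic, and it is meaningful when $\log k$ is small compared with $s$ and $1/\alpha$, for instance for polynomial or quasi-polynomial $k$.

## Appendix A: Proofs of the lemmas in Section 2

**Proof of Lemma 2.1.**

(i) An epoch of level $\ell$ lies within one epoch of every higher level. It therefore contains at most $LM$ corrections of levels $\ge\ell$. Each adds a function bounded by $\tau/2$, and shrinkage does not increase the supremum norm. Hence $\|w_\ell\|_\infty\le LM\tau/2\le1$ by (2.1).

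The function $w_\ell-x_\ell$ is the sum of the corrections of levels $>\ell$ in the epoch, so it obeys the same bound. This gives $\|x_\ell\|_\infty\le2$.

(ii) At the beginning of the epoch, $w_\ell=x_\ell=0$. A step of level $\ell$ changes $w_\ell$ and $x_\ell$ by the same function and leaves $w_{\ell+1}$ unchanged. A correction of higher level changes $w_\ell$ and $w_{\ell+1}$ by the same function and leaves $x_\ell$ unchanged. Every other step either changes none of the three functions or ends the epoch.

(iii) The first claim is trivial for $\ell\ge K$, so let $\ell<K$. The rounds of an epoch of level $\ell+1$ lie in a block
$$
\{j\rho^{\ell+1}+1,\dots,(j+1)\rho^{\ell+1}\}.
$$
For $\ell+1=K$ this follows from $k\le\rho^K$. Inside the epoch, level $\ell$ is reset at most $\rho-1$ times by answer steps and at most $\rho$ times by shrinkages of level $\ell+1$. This gives at most $2\rho$ epochs.

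Consequently each level has at most $(2\rho)^K\le2\rho k^2$ epochs. Each epoch contains at most $M+\rho$ steps of its own level. Adding the $k$ answer steps gives the bound $N$. $\square$

**Proof of Lemma 2.2.** Fix $\ell$. Call a step *high* if it is a correction of level at least $\ell-1$ or a shrinkage of level at least $\ell$. To a configuration we attach a *record* with three parts:

1. the round and the analyst's state at the beginning of the current epoch of level $\ell$;
2. the number of steps taken since then;
3. the position, type, level and sign of each high step among them.

We claim that the record and $S_0,\dots,S_{\ell-1}$ determine the current query and all $w_j,x_j$ with $j\le\ell$. At the beginning of the epoch these functions $w_j,x_j$ vanish, and the query is known from the first part of the record. We replay the subsequent steps one at a time, keeping track of the round and the analyst's state.

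The effect of a high step on $w_j$ and $x_j$, $j\le\ell$, is determined by the record and the current query.

Suppose that the next step is not high. Then no level $\ge\ell$ requires shrinkage. The shrinkage tests of the levels $j<\min\{\ell,K\}$ use only $S_j$ and $w_j$. We can therefore decide whether the step is a shrinkage, and of which level.

If it is not a shrinkage, then no level $\ge\ell-1$ requires a correction, since the step would otherwise be high. The correction tests of the levels $j\le\ell-2$ use only $\psi_0,\dots,\psi_{\ell-1}$. We can therefore decide whether the step is a correction, and find its level and sign.

If it is neither, it is an answer step. For $\ell\ge1$ we compute $a_t=\psi_0(q)$, the analyst's next state and the scheduled resets. For $\ell=0$ an answer step ends the epoch, so it never has to be replayed. This proves the claim.

It remains to count the records. Each high step has at most $3LN\le e^{C\lambda}$ descriptions.

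If $\ell\le K$, Lemma 2.1(iii) shows that the epoch contains at most $2\rho M$ corrections of level $\ell-1$. It also contains at most $LM$ corrections of levels $\ge\ell$ and at most $\rho$ shrinkages of level $\ell$. Shrinkages of higher level end the epoch. There are thus at most $C\lambda^2M$ high steps. The first two parts of the record have at most $k2^s(N+1)$ values.

If $\ell>K$, the epoch is the whole run, so the first part of the record is fixed. Every level $\ge\ell-1$ has a single epoch and no shrinkage. The number of high steps is at most $\sum_{j\ge\ell-1}M_j\le4M_\ell$.

Now apply the replay to every record that satisfies these bounds, and discard the records for which it is undefined. Let $\mathcal F_\ell$ consist of the resulting functions (2.3), at most seven per record. This family has the stated properties. $\square$

## Appendix B: Proofs of Theorems 2.1 and 2.2

**Proof of Theorem 2.1.** We begin with two consequences of Condition 1.

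First, $\|w_\ell\|_\infty\le1$ gives
$$
\big|P_\ell w_\ell^2-\|w_\ell\|^2\big|\le\delta\|w_\ell\|+\delta^2 .
$$
Treating the cases $\|w_\ell\|\ge\delta$ and $\|w_\ell\|<\delta$ separately, we obtain
$$
\big|(P_\ell w_\ell^2)^{1/2}-\|w_\ell\|\big|\le2\delta. \tag{B.1}
$$

Second, put $D_\ell=P_{\ell+1}-P_\ell$. Since $\delta_{\ell+1}\le\delta_\ell$,
$$
|D_\ell f|\le2\delta_\ell\|f\|+2\delta_\ell^2\|f\|_\infty\qquad\text{for }f\in\{w_\ell,x_\ell\}. \tag{B.2}
$$

For $\ell<L$ define the potential
$$
\Phi_\ell=\|w_{\ell+1}-w_\ell\|^2-2D_\ell x_\ell=\|w^\circ-x_\ell\|^2-2D_\ell x_\ell .
$$
The second expression comes from Lemma 2.1(ii). It shows that within an epoch of level $\ell$, only steps of level $\ell$ change $\Phi_\ell$.

*Step 1: corrections.* Suppose that a correction of level $\ell$ is made from a configuration with $\|w_\ell\|,\|w_{\ell+1}\|\le2R$. For $j\in\{\ell,\ell+1\}$, Condition 1 and (2.1) give
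$$
|(P_j-P)(qw_j)|\le2\delta R+\delta^2\le R^2\le\tau/8 .
$$
As $\xi\big(\psi_{\ell+1}(q)-\psi_\ell(q)\big)>\tau$, it follows that
$$
\xi\big(D_\ell q+\langle w_{\ell+1}-w_\ell,q\rangle\big)\ge3\tau/4 .
$$
The change in $\Phi_\ell$ is therefore
$$
-\tau\xi\big(D_\ell q+\langle w_{\ell+1}-w_\ell,q\rangle\big)+\frac{\tau^2}4\|q\|^2\ \le\ -\frac{\tau^2}2. \tag{B.3}
$$

*Step 2: the levels $\ell\ge K$.* Let $\nu_\ell$ be the number of corrections of level $\ell$ so far. We show by induction over the configurations that
$$
\Phi_\ell\le-\nu_\ell\tau^2/2\qquad\text{for all }K\le\ell<L. \tag{B.4}
$$
This holds initially. Suppose that it holds in some configuration.

For these levels $w^\circ=0$ and $\|x_\ell\|_\infty\le\nu_\ell\tau/2$. Since $\delta_\ell^2\le\tau/8$, inequalities (B.2) and (B.4) yield
$$
\|x_\ell\|^2+\frac{\nu_\ell\tau^2}4\le4\delta_\ell\|x_\ell\| .
$$
Hence
$$
\|x_\ell\|\le4\delta_\ell,\qquad \nu_\ell\le\frac{16\delta_\ell^2}{\tau^2}=\frac{\theta^2M_\ell}{16}<M_\ell. \tag{B.5}
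$$
For $\ell\ge K$ we have $w_\ell=\sum_{j=\ell}^{L-1}x_j$ and $\delta_\ell=2^{-(\ell-K)/2}\delta$. Thus
$$
\|w_\ell\|\le14\delta\le R\qquad(\ell\ge K). \tag{B.6}
$$

If the next step is a correction of level $\ge K$, then (B.6) allows us to apply (B.3), and (B.4) is preserved. All other steps leave both sides of (B.4) unchanged. This completes the induction, so (B.5) and (B.6) hold in every configuration.

*Step 3: shrinkages.* Let $\ell<K$. Whenever the next step is not a shrinkage of level $>\ell$, we have
$$
\|w_{\ell+1}\|\le R_{\ell+1}+2\delta\le2R. \tag{B.7}
$$
For $\ell+1<K$ this follows from (B.1), because level $\ell+1$ passes its shrinkage test. For $\ell+1=K$ it follows from (B.6).

Consider a shrinkage of level $\ell$. Before it, (B.1) gives $\|w_\ell\|>R_\ell-2\delta\ge R$. Then (B.2) gives $|D_\ell w_\ell|\le3\delta\|w_\ell\|$. The change in $\Phi_\ell$ equals
$$
2\theta\langle w_{\ell+1}-w_\ell,w_\ell\rangle+\theta^2\|w_\ell\|^2+2\theta D_\ell w_\ell ,
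$$
which is at most
$$
-2\theta\|w_\ell\|\Big[(1-\theta/2)\|w_\ell\|-\|w_{\ell+1}\|-3\delta\Big].
$$
By (B.7), the bracket is at least
$$
R_\ell-R_{\ell+1}-\frac{\theta R_\ell}2-7\delta\ \ge\ \Big(4-\frac34-\frac74\Big)\theta R\ \ge\ \theta R .
$$
Each shrinkage of level $\ell$ therefore decreases $\Phi_\ell$ by at least $2\theta^2R^2$.

*Step 4: the levels $\ell<K$.* Fix an epoch of level $\ell$ that contains a step of level $\ell$. Its first step is not a shrinkage of higher level, since that would end the epoch. By (B.7), $\|w^\circ\|\le2R$. Hence $\Phi_\ell\le4R^2$ at the beginning of the epoch.

In any configuration of the epoch, put $u=\|w^\circ-x_\ell\|$. Then $\|x_\ell\|\le u+2R$ and $\|x_\ell\|_\infty\le2$. By (B.2),
$$
\Phi_\ell\ \ge\ u^2-4\delta(u+2R)-8\delta^2\ \ge\ -12\delta^2-8\delta R\ \ge\ -R^2 .
$$
So $\Phi_\ell$ decreases by at most $5R^2$ during the epoch.

When a correction of level $\ell$ is made, all shrinkage tests are passed. Thus $\|w_\ell\|\le R_\ell+2\delta\le2R$ and (B.7) holds, so (B.3) applies. Together with Step 3, this bounds the numbers of level-$\ell$ corrections and shrinkages in the epoch by
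$$
\frac{10R^2}{\tau^2}=\frac{5M}8<M_\ell\qquad\text{and}\qquad\frac5{2\theta^2}<\rho,
$$
respectively.

*Step 5: conclusion.* The bounds of Steps 2 and 4 hold in every configuration, including one that would follow an aborting step. They show that no budget is reached. The mechanism therefore does not abort, and by Lemma 2.1(iii) it answers all $k$ queries.

At an answer step, $|\psi_{\ell+1}(q)-\psi_\ell(q)|\le\tau$ for all $\ell<L$. Moreover $\psi_L(q)=P_Lq$ and $\delta_L=\theta\tau/16$. Hence
$$
|a_t-Pq_t|\le L\tau+\delta_L+\delta_L^2\le(L+1)\tau\le\alpha. \qquad\square
$$

**Proof of Theorem 2.2.** Bernstein's inequality [3, Chapter 2] implies that for a fixed bounded function $f$ and $H>0$,
$$
|(P_\ell-P)f|\le\|f\|\sqrt{\frac{2H}m}+\|f\|_\infty\frac{2H}m
$$
with probability at least $1-2e^{-H}$.

Condition on $S_0,\dots,S_{\ell-1}$. This fixes $\mathcal F_\ell$ and leaves the law of $S_\ell$ unchanged. Apply the inequality with
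$$
H_\ell=\log(2\lambda|\mathcal F_\ell|/\beta),
$$
and take a union bound over $\mathcal F_\ell$ and over the at most $\lambda$ levels. Condition 1 then holds with probability at least $1-\beta$, provided that
$$
\frac{2H_\ell}m\le\delta_\ell^2=\frac{\alpha^2M_\ell}{2^{14}\lambda^4}\qquad\text{for all }\ell .
$$
By Lemma 2.2 and the inequalities $M\ge1/\alpha$ and $M_\ell\ge1$,
$$
H_\ell/M_\ell\le\alpha s+C\lambda^3+\log(1/\beta).
$$
Since $m\ge\lfloor n/\lambda\rfloor$, the requirement follows from (2.4). Theorem 2.1 completes the proof. $\square$

## Appendix C: Proof of Theorem 2.3

Consider the two distributions on $\{-1,1\}$ with means $\pm2\alpha$. An accurate answer to the query $q(z)=z$ distinguishes them with probability at least $9/10$. Their Kullback–Leibler divergence is at most $C\alpha^2$, so Pinsker's inequality gives $n\ge c/\alpha^2$. This argument works on any domain with at least two points.

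For the second term, put
$$
B=\min\big\{\lfloor s/\log_2(5k^2)\rfloor,\ \lfloor\sqrt k\rfloor\big\},\qquad\gamma=8\alpha .
$$
If $B<6400$, the minimum in the theorem is bounded by a constant, and the first bound suffices. If $B\ge6400$ and $\gamma n>B/800$, the claim also follows. We may therefore assume that $B\ge6400$ and $\gamma n\le B/800$.

*The distribution and the analyst.* Let
$$
\mathcal Z=\{\bot\}\cup\big(\{1,\dots,B\}\times\{-1,1\}^k\big).
$$
Draw independent uniform keys $y_1,\dots,y_B\in\{-1,1\}^k$. The distribution $P$ gives mass $1-\gamma$ to $\bot$ and mass $\gamma/B$ to each point $(i,y_i)$.

Independently for each round, draw $p_t$ uniformly from $[-1,1]$. Given $p_t$, draw independent signs $v_{t,1},\dots,v_{t,B}$ with mean $p_t$. Let $\bar p_t$ be $p_t$ rounded towards zero to a multiple of $1/k$.

The analyst stores scores $Y_1,\dots,Y_B$, initially zero. Index $i$ is *active* as long as
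$$
Y_i\le h:=1+\sqrt{8k\log(100B)} .
$$
The query of round $t$ is given by $q_t(\bot)=0$ and
$$
q_t(i,z)=v_{t,i}\,y_{i,t}\,z_t\,\mathbb 1\{i\text{ is active}\}.
$$
Let $b_t=1$ if $a_t\ge0$, and $b_t=-1$ otherwise. The analyst adds $b_t(v_{t,i}-\bar p_t)$ to the score of every active index.

Each score is a multiple of $1/k$ in $[-2k,2k]$, so the state fits into $s$ bits. For every realization of the keys and of the variables $p_t,v_{t,i}$, we thus have a distribution and a deterministic $s$-bit analyst that reads only signs. Averaging over these realizations, all answers are $\alpha$-accurate with probability at least $0.9$.

Let $X_i$ be the sum of the increments $b_t(v_{t,i}-p_t)$ over the rounds so far in which $i$ was active. At all times,
$$
|X_i-Y_i|\le1,\qquad X_i\le h+3 .
$$
Let $I$ be the set of indices that occur in the sample. Then $\mathbb E|I|\le\gamma n$.

*The information available in round $t$.* Let $\mathcal G_t$ be the $\sigma$-field generated by

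* the sample and the coins of the mechanism,
* all $p_u$, $v_{u,i}$ and $y_{i,u}$ with $u<t$,
* the products $v_{t,i}y_{i,t}$ with $i\notin I$.

For $i\notin I$, the bits $y_{i,t}$ are uniform and independent of the first two groups of variables and of $(p_t,v_t)$. Hence $(p_t,v_t)$ is independent of $\mathcal G_t$.

The earlier interaction and the state $\sigma_t$ are $\mathcal G_t$-measurable. Given $\mathcal G_t$, the entire function $q_t$, and therefore also $b_t$, depends only on the signs $v_{t,i}$ with $i$ in
$$
A_t=\{i\in I:\ i\text{ is active in round }t\}.
$$

*Indices outside the sample.* For $i\notin I$, the sign $v_{t,i}$ has mean $p_t$ given $\mathcal G_t$, $p_t$ and $b_t$. So $X_i$ is a martingale with increments bounded by $2$. By the maximal form of the Azuma–Hoeffding inequality, it ever exceeds $h-1$ with probability at most
$$
\exp\big(-(h-1)^2/(8k)\big)=1/(100B).
$$
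With probability at least $0.99$, all indices outside $I$ therefore stay active.

*Indices in the sample.* We use the fingerprinting identity, as in [4]. Let $\varphi(p)=\mathbb E[b_t\mid\mathcal G_t,\,p_t=p]$. Differentiating the product law of $(v_{t,i})_{i\in A_t}$ gives
$$
(1-p^2)\varphi'(p)=\mathbb E\Big[b_t\sum_{i\in A_t}(v_{t,i}-p)\ \Big|\ \mathcal G_t,\,p_t=p\Big].
$$
Integrate by parts over $[-1,1]$, take expectations and sum over $t$. For the final values of the $X_i$ we obtain
$$
2\sum_{t=1}^k\mathbb E[p_tb_t]=\mathbb E\sum_{i\in I}X_i\le(h+3)\gamma n. \tag{C.1}
$$

*Accuracy forces correlation.* Fix $t$ and consider the following four events.

| Event | Probability of failure |
|---|---|
| All answers are $\alpha$-accurate | at most $0.1$ |
| All indices outside $I$ stay active | at most $0.01$ |
| $\lvert I\rvert\le B/8$ | at most $8\gamma n/B\le0.01$, by Markov's inequality |
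| $\lvert B^{-1}\sum_iv_{t,i}-p_t\rvert\le1/8$ | at most $64/B\le0.01$, by Chebyshev's inequality |

We have $Pq_t=(\gamma/B)\sum_{i\text{ active}}v_{t,i}$. On the intersection of the four events it follows that $|a_t/\gamma-p_t|\le3/8$. In that case $b_t$ is the sign of $p_t$ unless $|p_t|\le3/8$. Since $\mathbb E\big[|p_t|\mathbb 1\{|p_t|\le3/8\}\big]=9/128$,
$$
2\,\mathbb E[p_tb_t]\ \ge\ 1-4\Big(\frac9{128}+0.13\Big)\ >\ \frac16 .
$$

Inserting this into (C.1) gives $k/6\le(h+3)\gamma n$. As $B\le\sqrt k$, we have $h+3\le C\sqrt{k\log k}$. Hence $n\ge c\,\alpha^{-1}\sqrt{k/\log k}$, which completes the proof. $\square$

## Appendix D: Proofs of the lemmas in Section 3

**Proof of Lemma 3.1.** Submit the $r$ queries of a round one after another. Keep the old state together with the rounded answers received so far, each of which takes one of $2g+1$ values. After the last answer, perform the update and erase the stored answers. $\square$

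Corollary 3.1 and the upper bound in Corollary 3.2 follow from this lemma and Theorem 2.2.

**Proof of Lemma 3.2.** Take an $s$-bit analyst that reads only signs. We construct from it an analyst with window $W$.

Group the rounds into $k$ blocks of $W'$ rounds, and fill any remaining rounds with zero queries. Each block has $W'r=s+1$ slots. In block $j$, the first $s$ slots hold constant queries $\pm1$ that spell out $\sigma_j$. The last slot holds $q_{j,\sigma_j}$.

Since $2W'-1\le W$, every round of block $j+1$ sees all answers of block $j$. It decodes $\sigma_j$ from the signs of the first $s$ answers and computes $\sigma_{j+1}$ using the sign of the last one. Rounding down preserves $\mathbb 1\{a\ge0\}$. This defines an analyst that has window $W$ and reads only signs. Its decoding is correct as long as all answers are $\alpha$-accurate.

Now let a mechanism for such analysts be given. It yields a mechanism for $s$-bit analysts with visible state: on receiving $(\sigma_j,q_j)$, submit the corresponding block and return the last answer. Run both interactions with the same sample and coins. They coincide on the event that the first one is accurate. The new mechanism is therefore $(\alpha,1/10)$-accurate, and Theorem 2.3 applies to it. $\square$

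If $T\ge2W^3r^2$, then $k\ge\max\{2,s^2\}$. Since also $s\ge Wr/2-1$, this gives the lower bound in Corollary 3.2.

**Proof of Lemma 3.3.** Definition 3.1 gives $|h_{t+1}|\le\kappa|h_t|+\Lambda$, so $|h_t|\le\Lambda/(1-\kappa)$. For $t>W_+$, restart the recursion from $0$ at time $t-W_+$ and feed it the same answers. The resulting state lies in $\mathcal H$, and its distance from $h_t$ is at most
$$
\kappa^{W_+}\frac{\Lambda}{1-\kappa}<\Delta .
$$
It therefore equals $h_t$. Hence $h_t$ is determined by $t$ and the last $W_+$ answer vectors. For $t\le W_+$ this is immediate.

For the converse, put $\eta=\Lambda/g$ and equip
$$
\mathcal H=\prod_{j=0}^{W_--1}\{0,\eta\kappa^j\}^r
$$
with the supremum norm. Distinct points are at distance at least $\eta\kappa^{W_--1}\ge\Delta$. Define
$$
\Psi\big((h^{(0)},\dots,h^{(W_--1)}),a\big)=\big(\eta\,\mathbb 1\{a<0\},\ \kappa h^{(0)},\dots,\kappa h^{(W_--2)}\big),
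$$
where the indicator is taken coordinatewise.

This map satisfies $\Psi(0,0)=0$ and is a $\kappa$-contraction in $h$. It is $\Lambda$-Lipschitz in $a$, because distinct rounded answers differ by at least $1/g$. The state stores the signs of the last $W_-$ answer vectors. It can therefore drive any analyst that has window $W_-$ and reads only signs.

Finally, let $A=\log(\Lambda/(g\Delta))\ge1$ and $E=\log(g/(1-\kappa))\ge0$. Then
$$
W_+\le1+\frac{A+E}{\log(1/\kappa)}\le(1+E)\Big(1+\frac A{\log(1/\kappa)}\Big)\le2(1+E)W_- . \qquad\square
$$

Corollary 3.3 follows by applying the upper bound for window $W_+$ and Lemma 3.2 for window $W_-$.
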